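# Critical temperature of the long-range Ising chain from the largest cluster: rigorous finite-size results

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest Swendsen–Wang cluster of the 1D Ising ferromagnet with interactions $1/r^{1+\sigma}$ is studied analytically in the non-classical regime $1/2<\sigma<1$. Its fourth-order moment ratio is proved to tend to 1 at every $T\ne T_c$ and to stay above a constant larger than 1 at $T_c$. A chain of $L$ sites determines $T_c$ up to $O(L^{-(1-\sigma)/2})$, so $T_c$ can be computed with controlled error in polynomial time. The crossover length of the largest cluster is $\chi^{1/\sigma}$ up to constants. The existence and value of $\nu$ are not settled.

---

The Ising chain with interactions decaying as $1/r^{1+\sigma}$ orders at a finite temperature for $0<\sigma<1$ [1], but no exact solution is known. For $\sigma>1/2$ the exponent $\nu$ has been expanded about both ends of the interval [2–4]. These expansions now reach eighth order and agree with numerical methods at the sub-percent level [5]. The values of $T_c$ come from extrapolations in the system size, see e.g. [6,7].

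Uzelac, Glumac and Aničić [7] proposed to obtain $T_c$ and $\nu$ from the size distribution of the largest cluster alone. From simulations on up to 20000 sites they estimated $T_c$ to 0.2% and $\nu$ to 4%. Their analysis, like later numerical work, assumes finite-size scaling.

Rigorous work has established the sharpness of the transition [8,9] and the critical decay of the two-point function [10]. The largest critical cluster is understood for long-range percolation [11], and moment estimates have been announced for the nearest-neighbour model on $\mathbb Z^3$ [12]. We know of no proof that the ratio used in [7] detects $T_c$, and of no method for computing $T_c$ with a proved polynomial cost.

The purpose of this work is to supply both, for every $1/2<\sigma<1$ and without any scaling hypothesis. The gain is in rigor and in the control of errors. We do not improve the best numerical values of $T_c$ or $\nu$.

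We consider $L$ sites with free ends and the Hamiltonian

$$H=-\sum_{i<j}J(i-j)\,\delta_{s_i,s_j},\qquad J(x)=|x|^{-1-\sigma}. \tag{1}$$

For Ising spins $S_i=\pm1$ the weight is $\exp[\beta\sum_{i<j}J(i-j)S_iS_j]$ with $\beta=1/(2T)$. We write $G$ for the two-point function and $\chi$ for the susceptibility of the infinite chain with free boundary conditions.

Equal spins are joined by an active bond with probability $1-e^{-2\beta J}$. Given the resulting clusters $C$, their signs are independent and symmetric. Put

$$M=\sum_iS_i,\qquad Q=\sum_C|C|^2,\qquad l=\max_C|C|,\qquad D=\frac{1+\sigma}2 .$$

Then $\langle Q\rangle=\langle M^2\rangle$ and $\langle l^{2k}\rangle\le\langle Q^k\rangle\le\langle M^{2k}\rangle$. The quantities of interest are

$$R_L(T)=\frac{\langle l^4\rangle}{\langle l^2\rangle^2},\qquad Y_L(T)=\frac{\beta\langle Q\rangle}{L^{2D}} .$$

Let $\tau=(T-T_c)/T_c$. Positive constants $c,C$ may change from line to line. They depend only on $\sigma$ and on the parameter $a$ introduced below.

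**Theorem.** *Let $1/2<\sigma<1$. There are $c_0,c_1>0$ and $L_0$ such that the following statements hold.*

*(a) $R_L(T_c)\ge1+c_0$ for $L\ge L_0$, whereas $R_L(T)\to1$ as $L\to\infty$ for every $T\neq T_c$. For $T<T_c$ and $|\tau|L^{1-D}\ge C$,*

$$R_L(T)-1\le C\,\big(|\tau|L^{1-D}\big)^{-1/2}. \tag{2}$$

*Hence the lowest temperature $\hat T_L$ at which $R_L$ reaches $1+c_0$ satisfies $0\le T_c-\hat T_L\le CL^{-(1-\sigma)/2}$ for $L\ge L_0$.*

*(b) Put*

$$A=\frac{\sigma(1-\sigma)}{4^{1+\sigma}(1+\sigma)},\qquad B=\frac4{1-\sigma^2}. \tag{3}$$

*For every $L\ge4$, $Y_L(T)<A$ implies $T>T_c$, and $Y_L(T)>B$ implies $T<T_c$. For $L\ge L_0$, the temperatures with $A/4\le Y_L\le4B$ form an interval of length at most $CL^{-(1-\sigma)/2}$.*

*(c) Let $T_c<T\le2T_c$ and $\xi=\chi^{1/\sigma}$. Then $R_L(T)\ge1+c_0$ for $L_0\le L\le\xi$. The first size $L_*(T)$ at which $\langle l^2\rangle<c_1L^{2D}$ satisfies $\xi\le L_*\le C\xi$. Thus $L_*$ has a critical exponent $\nu$ if and only if $\chi$ has an exponent $\gamma$, and then $\nu=\gamma/\sigma$.*

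The proof uses the following published results.

**(F1)** Spin correlations and expectations of increasing functions of the bonds increase with the couplings. Given all other bonds, a bond is active with probability at least $\tanh(\beta J)$ [13].

**(F2)** The Ursell functions satisfy $U_4\le0\le U_6$ [14]. Every even correlation is at most its Wick sum, that is, the sum over pairings of products of $G$ [15]. For at most six spins divided into two groups, the covariance of the two products is nonnegative. It is at most a constant times the Wick sum restricted to pairings in which some pair joins the groups ([15] and Corollary 4.3.3 of [16]).

**(F3)** For the total spin $M_I$ of a finite set, $\langle e^{hM_I}\rangle=\prod_j(1+h^2/\theta_j^2)$ with real $\theta_j$ [17]. The derivative of its logarithm is concave for $h\ge0$ [18]. Expanding the product shows that the cumulants obey $\kappa_6\le6|\kappa_4|^{3/2}$.

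**(F4)** For a finite set $I\ni0$, let $G_I$ be the two-point function of $I$ with free boundary conditions. For $z\notin I$,

$$G(z)\le\sum_{x\in I,\,y\notin I}G_I(0,x)\,\beta J(x-y)\,G(z-y).$$

This holds also for the truncated couplings used below. The susceptibility is finite exactly for $\beta<\beta_c$. For $\beta\ge\beta_c$, one has $\sum_{x\in I,y\notin I}G_I(0,x)\beta J(x-y)\ge1$ for every $I$ [8,9].

**(F5)** For $\beta<\beta_c$, $\hat G(p)\le[\beta(\hat J(0)-\hat J(p))]^{-1}$ [19]. Also $G(x)\le C(1+|x|)^{\sigma-1}$ for $\beta\le\beta_c$ [10].

**(F6)** Let $K_x$ be the cluster of $x$ and $\omega_e$ the indicator of an active bond. On a finite graph, with $\chi^*=\max_y\langle|K_y|\rangle$,

$$\sum_e\mathrm{Cov}\big(1_{|K_x|\ge n},\omega_e\big)\ge\Big[\frac{(1-e^{-1})n}{2\chi^*}-\frac12\Big]P(|K_x|\ge n).$$

For $\beta<\beta_c$, $P(|K_0|\ge n)$ decays exponentially in $n$ on the infinite chain. Both results are due to Hutchcroft [20]. The first is his covariance inequality for monotonic measures, with $\lambda=1$.

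We begin with the two implications in (b). Using $1-\cos px\ge2p^2x^2/\pi^2$ for $1\le x\le\pi/|p|$ gives $\hat J(0)-\hat J(p)\ge\frac12(|p|/\pi)^\sigma$. By (F1) and (F5), for $\beta<\beta_c$,

$$\beta\langle Q\rangle\le2\int_0^1\min(L^2,s^{-2})\,s^{-\sigma}ds\le BL^{2D}. \tag{4}$$

By continuity this holds at $\beta_c$ as well.

For $\beta\ge\beta_c$, average the last statement of (F4) over intervals, as in [10]. Let $N=\lfloor L/4\rfloor$ and take a site $z$ at distance at least $N$ from both ends. For $|x|\le n$,

$$\sum_{|y|>n}J(x-y)\le2(1+1/\sigma)(n-|x|+1)^{-\sigma}.$$

Summing over the intervals of radii $n=0,\dots,N$ about $z$ gives

$$N+1\le\frac{2(1+\sigma)}{\sigma(1-\sigma)}\,(N+1)^{1-\sigma}\,\beta\langle|K_z|\rangle .$$

There are at least $L/2$ such sites and $N+1\ge L/4$. Hence $Y_L\ge A$.

The main step is to show that the largest cluster carries a finite fraction of $\langle Q\rangle$. For real $r\ge1$ define

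$$J_r(x)=\big(J(x)-r^{-1-\sigma}\big)_+ .$$

The chain of $L$ sites with couplings $J_L$ will be called the reduced chain. We follow the flow in the range $r$, as Hutchcroft did for percolation [11]. We close the equations with the Lee–Yang inequalities, which were used in a similar way for the hierarchical model [21].

**Lemma 1.** *Fix $a>0$. If $\beta\ge\beta_c/2$ and $\chi(\beta)\ge aL^\sigma$, then $P(l\ge cL^D)\ge c$, both in the reduced chain and in the original one.*

*Proof.* By (F1) we may assume $\beta\le\beta_c$. Consider the infinite chain with couplings $J_r$, where $1\le r\le L$.

Apply (F4) with $I=[-Nr,Nr]$. The bonds leaving $I$ have total strength at most $Cr^{1-\sigma}$. By (F5), their inner endpoints have correlation at most $C(Nr)^{\sigma-1}$ with the origin. For a large fixed $N$ the coefficients in (F4) therefore sum to at most $1/2$. Iteration gives

$$G_r(x)\le C(1+|x|)^{\sigma-1}e^{-c|x|/r},\qquad \chi_r\le Cr^\sigma. \tag{5}$$

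Next we show that, for $k=4,6$ and every $N\ge1$,

$$\sum_{\mathrm{diam}>Nr}|U_k(0,x_2,\dots,x_k)|\le Ce^{-cN}r^{k/2-1+k\sigma/2}. \tag{6}$$

A configuration with diameter in $(nr,(n+1)r]$ has a gap longer than $nr/5$. The cumulant $U_k$ would vanish if all moments factorized across this gap. By (F2), $|U_k|$ is therefore at most a constant times the Wick sum over pairings that cross the gap. By (5), the sum of these terms over positions is at most $C(nr)^{k/2-1}r^{k\sigma/2}e^{-cn}$. Summing over $n$ proves (6).

Let $u=-\sum U_4$ and $v=\sum U_6$, with one point fixed at the origin. Put $g=u/r^{1+2\sigma}$. A dot denotes the derivative with respect to $t=\ln r$. We have $\dot J_r(x)=(1+\sigma)r^{-1-\sigma}$ for $0<|x|<r$ and $\dot J_r(x)=0$ for $|x|>r$. Set $w=\beta\sum_x\dot J_r(x)\le Cr^{-\sigma}$.

Differentiating the cumulants and using the signs in (F2) gives

$$\dot\chi_r=w\chi_r^2+\frac\beta2\sum_{x,y,z}\dot J_r(x)\,U_4(0,x,y,z)\le w\chi_r^2, \tag{7}$$

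$$\dot u=4w\chi_ru-\frac\beta2\sum_{x,y_1,\dots,y_4}\dot J_r(x)\,U_6(0,x,y_1,\dots,y_4)\ge4w\chi_ru-Cr^{-1-\sigma}v. \tag{8}$$

The bounds (5) and (6) also hold on finite intervals. They justify passing to infinite volume in the integrated form of these identities.

Integrating (7) to $r=\infty$ gives $\chi_r^{-1}\le\chi^{-1}+Cr^{-\sigma}$. Together with (5) and the hypothesis, this yields

$$cr^\sigma\le\chi_r\le Cr^\sigma\qquad(1\le r\le L). \tag{9}$$

Take an interval $I$ with between $8Nr$ and $9Nr$ sites. The signs in (F2) and the bound (6) give

$$4Nr\,(u-Ce^{-cN}r^{1+2\sigma})\le|\kappa_4(M_I)|\le9Nr\,u, \tag{10}$$

$$\kappa_6(M_I)\ge4Nr\,(v-Ce^{-cN}r^{2+3\sigma}).$$

By (F3), $v\le Cr^{2+3\sigma}(N^{1/2}g^{3/2}+e^{-cN})$. When $g\le1/2$, the choice $N=C\ln(1/g)$ gives $v\le Cr^{2+3\sigma}g^{5/4}$. Equations (7) and (8) then imply

$$\frac{d}{dt}\ln\frac{u}{\chi_r^4}\ge-Cg^{1/4}. \tag{11}$$

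Choose $g_0\le1/2$ with $Cg_0^{1/4}\le2\sigma-1$. At $r=1$ the spins are independent and $g=2$. Suppose that $g(t)<g_0$, and let $s<t$ be the last time at which $g=g_0$. By (9) and (11),

$$g(t)\ge c\,g_0\exp\big[(2\sigma-1-Cg_0^{1/4})(t-s)\big]\ge c\,g_0 .$$

Thus $g\ge c$ for all $r\le L$. By (10), a large fixed $N$ gives $|\kappa_4(M_I)|\ge cr^{4D}$.

Now set $r=L/N'$, with $N'$ a much larger constant, and place $I$ at the centre of the finite chain. For $L<N'$ the lemma is trivial. Switch off continuously the bonds joining the finite chain to the rest of $\mathbb Z$. Their total strength is at most $Cr^{1-\sigma}$. By (F2) and (5), the moment $\langle M_I^k\rangle$ changes, for $k=2,4$, by at most

$$Cr^{1-\sigma}\big(r^\sigma e^{-cN'}\big)^2r^{(k-2)D}\le Ce^{-cN'}r^{kD}.$$

So $|\kappa_4(M_I)|\ge cL^{4D}$ in the finite chain with couplings $J_r$.

Averaging over the cluster signs gives

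$$\kappa_4(M_I)=3\,\mathrm{Var}\Big(\sum_C|C\cap I|^2\Big)-2\Big\langle\sum_C|C\cap I|^4\Big\rangle .$$

Hence $\langle\sum_C|C|^4\rangle\ge cL^{4D}$. By (F1) this remains true for the couplings $J_L$ and $J$.

Finally, $\sum_C|C|^4\le l^2Q$, and $\langle Q^4\rangle\le105\langle Q\rangle^4\le CL^{8D}$ by (F2) and (4). For every $\epsilon>0$, the Cauchy–Schwarz inequality gives

$$c\le C\epsilon^2+C\,P(l\ge\epsilon L^D)^{1/2}.$$

A small fixed $\epsilon$ completes the proof. ∎

We can now bound the ratio from below. Let $\beta_c/2\le\beta\le\beta_c$ and $\chi\ge L^\sigma$. Divide the chain into $k$ blocks of length $L'=\lfloor L/k\rfloor$. By (F1), the bonds inside the blocks dominate $k$ independent free chains. By Lemma 1, with probability at least $c^k$ every block contains an internal cluster of size at least $cL'^D$.

Between two such clusters the couplings sum to at least $c^2L'^{2D}L^{-1-\sigma}$, which is bounded below by a constant depending on $k$. By (F1), all $k$ clusters are then joined with probability at least $c(k)>0$. Thus

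$$P\big(l\ge c\,k^{1-D}L^D\big)\ge c(k)\qquad(L\ge k),$$

where the first constant does not depend on $k$. Since $D<1$ and $\langle l^2\rangle\le CL^{2D}$, a large fixed $k$ gives $P(l^2\ge2\langle l^2\rangle)\ge c_0$. Therefore

$$R_L-1=\frac{\mathrm{Var}(l^2)}{\langle l^2\rangle^2}\ge c_0 . \tag{12}$$

This proves the lower bounds on $R_L$ in (a) and (c).

To leave the critical window, let $q_L(\beta)=\langle Q\rangle/L^{2D}$ be evaluated in the *reduced* chain.

**Lemma 2.** *If $\beta_c/2\le\beta_0<\beta_1\le2\beta_c$, $L\ge3$ and $\chi(\beta_0)\ge aL^\sigma$, then*

$$q_L(\beta_1)^2\ge c\,(\beta_1-\beta_0)L^{1-D}. \tag{13}$$

*Proof.* Work in the reduced chain of $m=\lfloor L/3\rfloor$ sites, at $\beta\in[\beta_0,\beta_1]$. Each of its sites can be translated to at least $2m$ positions inside the reduced chain of $L$ sites. With $q=q_L(\beta_1)$, (F1) gives

$$\chi^*\le CqL^{2D-1},\qquad\langle Q\rangle\le qL^{2D}.$$

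Lemma 1 gives $\langle\sum_C|C|^3\rangle\ge cL^{3D}$.

The derivative of the bond measure is

$$\frac{d\langle Q\rangle}{d\beta}=\sum_e\frac{2J_m(e)}{1-e^{-2\beta J_m(e)}}\,\mathrm{Cov}(Q,\omega_e).$$

Each coefficient is at least $1/\beta$, and each covariance is nonnegative. Summing (F6) over $x$ and $n$ yields

$$\beta\frac{d\langle Q\rangle}{d\beta}\ge\frac{c}{\chi^*}\Big\langle\sum_C|C|^3\Big\rangle-\frac{\langle Q\rangle}2\ge L^{2D}\Big(\frac{cL^{1-D}}q-\frac q2\Big).$$

Integration gives $Cq\ge c(\beta_1-\beta_0)L^{1-D}/q$, which is (13). ∎

The next lemma shows that a large $q_L$ forces the largest cluster to concentrate. The longest-range part of the interaction is treated as a Curie–Weiss term. The use of the GHS inequality follows Ellis and Newman [22], and the passage from spins to clusters follows Bhattacharya [23].

**Lemma 3.** *If $\lambda=\beta q_L(\beta)\ge C$, then $R_L-1\le C/\lambda$ in the original chain.*

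*Proof.* Up to normalization, the original measure is the reduced one multiplied by $e^{\kappa M^2/2}$, where $\kappa=\beta L^{-1-\sigma}$. Let $Z$ be an independent standard Gaussian variable and put $\phi=\kappa M+\sqrt\kappa Z$. The density of $\phi$ is proportional to $e^V$, with

$$V(\phi)=F(\phi)-\frac{\phi^2}{2\kappa},\qquad F(\phi)=\ln\langle e^{\phi M}\rangle_{\rm reduced}.$$

Let $b=F''(0)$, so that $\lambda=\kappa b$. By (F3), $V'$ is concave on $[0,\infty)$, and

$$F'(\phi)\ge\frac{b\phi}{1+b\phi^2/2}.$$

At $\phi_0=b^{-1/2}$ this gives $F'(\phi_0)\ge\frac23\sqrt b$ and, for $\lambda\ge6$, $V'(\phi_0)\ge\frac12\sqrt b$. So $V'$ has a unique positive zero $\phi_*$, and

$$\phi_*=\kappa F'(\phi_*)\ge\tfrac23\kappa\sqrt b\ge4\phi_0 .$$

The chord of $V'$ from $\phi_0$ to $\phi_*$ has slope $-s$ with $s\ge\sqrt b/(2\phi_*)$. Hence $s\phi_*^2\ge\lambda/3$. By concavity,

- $V'\ge0$ on $[0,\phi_0]$;
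- $V'\ge s(\phi_*-\phi)$ on $[\phi_0,\phi_*]$;
- $V'\le-s(\phi-\phi_*)$ on $[\phi_*,\infty)$.

Let $f$ be the density of $X=|\phi|/\phi_*$. Then $f(x)e^{\lambda(x-1)^2/6}$ increases on $[1/4,1]$ and decreases on $[1,\infty)$. On either interval, $|X-1|$ is therefore dominated by the modulus of a Gaussian of variance $3/\lambda$.

Also $f$ increases on $[0,1]$. Comparing $f(1/4)$ with the values on $[1/2,1]$ gives $P(X<1/4)\le e^{-c\lambda}$. It follows that $\langle(X-1)^4\rangle\le C/\lambda^2$.

Put $M_*=\phi_*/\kappa$. Since $\sqrt\kappa/\phi_*\le3/(2\sqrt\lambda)$, we obtain

$$\langle(M^2-M_*^2)^2\rangle\le CM_*^4/\lambda .$$

Averaging over the cluster signs, the left side equals

$$\langle(Q-M_*^2)^2\rangle+2\Big\langle Q^2-\sum_C|C|^4\Big\rangle .$$

Moreover, $Q^2-\sum_C|C|^4\ge Q(Q-l^2)\ge(Q-l^2)^2$. Thus $\langle(l^2-M_*^2)^2\rangle\le CM_*^4/\lambda$, and the claim follows. ∎

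For $T<T_c$ we have $\beta\ge\beta_c(1+|\tau|)$. Apply Lemma 2 with $\beta_0=\beta_c$ and $\beta_1=\beta_c(1+|\tau|)$. Monotonicity of $q_L$ and Lemma 3 then give (2). The bound on $\hat T_L$ follows from (2) and (12).

At a fixed $T>T_c$ we use the concatenation of clusters [24]. Let $Z(U)$ be the Ising partition function of a set $U$. For a finite chain $\Lambda$ and a set $U\subset\Lambda$,

$$P_\Lambda(U\text{ is a cluster})=W(U)\exp\Big[-\beta\!\!\sum_{x\in U,\,y\in\Lambda\setminus U}\!\!J(x-y)\Big]\frac{Z(\Lambda\setminus U)}{Z(\Lambda)} . \tag{14}$$

Here $W(U)$ is twice the total weight of connected bond configurations on $U$. An active bond has weight $2\sinh\beta J$ and an inactive one has weight $e^{-\beta J}$.

By Griffiths' inequalities, $\ln Z$ is supermodular as a function of the set. In particular, (14) decreases with $\Lambda$ to the infinite-volume probability $P(U)$.

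Suppose that $\min U_2=\max U_1+1$. Keep only the configurations in which the nearest-neighbour bond is the sole active bond between the two sets. Supermodularity then gives

$$P(U_1\cup U_2)\ge\rho\,P(U_1)P(U_2),\qquad\rho=\tfrac12(e^{2\beta}-1). \tag{15}$$

Let $p_n$ be the sum of $P(U)$ over sets with $|U|=n$ and $\min U=0$. By (15), $\rho p_n$ is supermultiplicative. Hence $\rho p_n\le e^{-\zeta n}$ and $p_n^{1/n}\to e^{-\zeta}$ for some $\zeta<\infty$, and $\zeta>0$ by (F6). Since $P(|K_0|=n)=np_n$,

$$P(l\ge n)\le C(T)\,L\,n\,e^{-\zeta n}. \tag{16}$$

Conversely, fix $0<\eta<1$. Choose $n_0$ and $N_0$ such that the sets contained in $[0,N_0)$ contribute at least $\rho^{-1}e^{-(\zeta+\eta)n_0}$ to $p_{n_0}$. By (15), a free chain of $kN_0$ sites contains a cluster of size $kn_0$ with probability at least $\rho^{-1}e^{-(\zeta+\eta)kn_0}$.

Take $kn_0=(1-\eta)\ln L/(\zeta+\eta)+O(1)$ and compare with $\lfloor L/(kN_0)\rfloor$ independent blocks. This shows that $l\ge kn_0$ with probability tending to one. Together with (16), it gives $l/\ln L\to1/\zeta$ with all moments. Hence $R_L(T)\to1$, and (a) is proved.

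It remains to bound the length of the interval in (b). The function $Y_L$ is increasing in $\beta$, and $q_L\le Y_L/\beta$. At $\beta_c/2$ we have $Y_L\le CL^{-\sigma}$, while at $2\beta_c$ Lemma 2 gives $Y_L\to\infty$. So for large $L$ the interval lies inside $[\beta_c/2,2\beta_c]$.

At its lower endpoint $\beta_0$ we have $\chi\ge\langle Q\rangle/L\ge cL^\sigma$. At its upper endpoint $\beta_1$ we have $q_L\le C$. Lemma 2 now gives $\beta_1-\beta_0\le CL^{-(1-D)}$, which proves (b).

Part (b) yields an algorithm for rational $\sigma$. The bond measure can be sampled to any prescribed accuracy in polynomial time [25]. Also $\mathrm{Var}\,Q\le2\langle Q\rangle^2$ by (F2). Hence $Y_L$ can be estimated within a factor of 2 at a cost polynomial in $L$ and in the logarithm of the inverse failure probability.

An estimate above $2B$ shows that $T<T_c$, and one below $A/2$ shows that $T>T_c$. Apply this test on a grid of temperatures with spacing $\delta/4$, doubling $L$ until the resulting bracket is shorter than $\delta$. By (b), the procedure stops with $L=O(\delta^{-2/(1-\sigma)})$. Its cost is thus polynomial in $1/\delta$, and it uses only the explicit constants (3).

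We turn to the exponent $\nu$. For $T_c<T\le2T_c$ and $L\le\xi$, Lemma 1 with $a=1$ gives $\langle l^2\rangle\ge c_1L^{2D}$. For every $L$,

$$\langle l^2\rangle\le\langle Q\rangle\le L\chi=L^{2D}(\xi/L)^\sigma .$$

Therefore $\xi\le L_*\le c_1^{-1/\sigma}\xi+1$, which completes the proof of (c).

Table I lists the proved quantities next to the estimates of [7].

**Table I.** Estimates of [7], and the exponents and constants of the Theorem. The values of $A$ and $B$ are rounded.

| $\sigma$ | $T_c$ [7] | $1/\nu$ [7] | $D$ | error exponent $1-D$ | $A$ | $B$ |
|---|---|---|---|---|---|---|
| 0.6 | 1.770 | 0.50 | 0.80 | 0.20 | 0.016 | 6.3 |
| 0.7 | 1.463 | 0.51 | 0.85 | 0.15 | 0.012 | 7.8 |
| 0.8 | 1.2155 | 0.47 | 0.90 | 0.10 | 0.0073 | 11.1 |
| 0.9 | 1.001 | 0.40 | 0.95 | 0.05 | 0.0034 | 21.1 |

The true error exponent should be $1/\nu$, so the guaranteed rate is far from optimal. The algorithm will not compete with extrapolation at accessible sizes. Lemmas 1 and 3 rely on inequalities special to two states, so they do not address the dependence of $\nu$ on the number of Potts states raised in [7].

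In conclusion, the moment ratio of the largest cluster singles out $T_c$ throughout the non-classical regime, without any scaling assumption. Finite chains determine $T_c$ with a proved power-law error and at polynomial cost. The crossover length of the largest cluster is $\chi^{1/\sigma}$ up to constants. The convergence of $R_L(T_c)$ and the existence and value of $\nu$ remain open.
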